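\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Iso}{\operatorname{Iso}}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\title{A Complete Graph Invariant from the Chromatic Symmetric Function, and the Split Graph Problem of Loebl and Sereni}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Loebl and Sereni proposed that, after a simple preprocessing step, the Potts partition function in a magnetic field should determine every graph. Their route to this conclusion was a conjecture on chordal graphs that has since been disproved. We prove that the conclusion is true, and that the chromatic symmetric function $X$ already suffices. To each $n$-vertex graph $G$ we associate an explicit split graph $S(G)$ with $O(n^4)$ vertices such that $X_{S(G)}$ determines $G$. Moreover, every graph parameter is a linear function of $X_{S(G)}$, and for this stronger property the order $n^4$ is best possible.

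We also settle the remaining case of the conjecture, which concerns the preprocessing $G\mapsto sp(G)$ that Loebl and Sereni had in mind. We give two nonisomorphic graphs on $16$ vertices whose split graphs have equal Tutte symmetric function, and we show that repeating each edge a bounded number of times does not repair the construction.
\end{abstract}

\section{Introduction}

The chromatic symmetric function $X_G$ and the Tutte symmetric function $XB_G$ were introduced by Stanley \cite{stanley,stanley2} as refinements of the chromatic and Tutte polynomials. The function $XB_G$ is equivalent to the $U$-polynomial of Noble and Welsh \cite{noble} and to the partition function of the Potts model in a magnetic field \cite{potts}. Much of the work on these functions asks how much of a graph they remember. Neither determines every graph \cite{stanley,brylawski}, and further constructions of graphs with equal $X$ or $XB$ appear in \cite{ore,acsz}. Complete invariants have been obtained by enlarging the definition of $X_G$ \cite{mmnst}.

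Loebl and Sereni \cite[Section 2.3]{ls} suggested keeping the function and modifying the graph. Every graph $G$ is encoded by a split graph $sp(G)$, and Loebl \cite{loebl} had conjectured that the $U$-polynomial distinguishes chordal graphs, a class that contains the split graphs. They pointed out the surprising consequence: up to a simple preprocessing, the Potts partition function in a magnetic field would contain all the information about a graph.

Aliste-Prieto, Crew, Spirkl and Zamora \cite[Section 6.1]{acsz} showed that $X_{sp(G)}$ does not determine $G$, and explained why their method does not extend to $XB$. Recently Kirillov, Nenashev, Shapiro and Vaintrob \cite{knsv} found chordal graphs on $11$ vertices, and split graphs on $14$ vertices, with equal $U$-polynomials. They found no such pair, through $21$ vertices, among the split graphs whose stable vertices all have degree two, which are the graphs $sp(G)$ that motivated the conjecture. This leaves two questions: whether $XB_{sp(G)}$ determines $G$, and whether the conclusion of Loebl and Sereni holds at all. We answer both.

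After giving background in Section 2, we show in Section 3 that $X_{sp(G)}$ specializes to a symmetrized product of linear forms, one for each edge of $G$.

In Section 4 we prove our main result, Theorem \ref{thm:main}: the conclusion of Loebl and Sereni is true. We subdivide the edges of $G$, repeat the resulting edges, add a clique, and then apply $sp$. The chromatic symmetric function of the resulting split graph $S(G)$ determines $G$. In fact these functions are linearly independent as $G$ ranges over the isomorphism classes of $n$-vertex graphs. The graph $S(G)$ has $O(n^4)$ vertices, and we show that no construction of smaller order has this independence property. An arbitrary encoding could achieve completeness by first computing a canonical form of $G$. The point here is that $S(G)$ is written down directly from the list of edges, with no choices.

In Section 5 we show that $XB_{sp(G)}$ does not determine $G$. We also prove that the edge multiplicity used in Section 4 must grow at least logarithmically with $n$.

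We conclude in Section 6 with open problems. Our methods do not decide Stanley's question of whether $X_G$ distinguishes trees.

\section{Background}

\subsection{Graphs and Symmetric Functions}

All graphs are finite and loopless. A \emph{multigraph} may have parallel edges, and a product over its edges is taken with multiplicity. The word \emph{graph} alone means a simple graph. We write $\Iso(G,H)$ for the set of isomorphisms from $G$ to $H$, and $[n]=\{1,\dots,n\}$.

Let $\Lambda$ be the algebra of symmetric functions over $\mathbb{R}$ in the variables $x_1,x_2,\dots$, and let $p_1=\sum_i x_i$. For a coloring $\kappa:V(G)\to\mathbb{N}$, let $c_\kappa(G)$ be the number of edges whose endpoints receive the same color. The \emph{Tutte symmetric function} of $G$ is
$$
XB_G=\sum_{\kappa:V(G)\to\mathbb{N}}(1+t)^{c_\kappa(G)}\prod_{v\in V(G)}x_{\kappa(v)}.
$$
Setting $t=-1$ leaves only the proper colorings, and gives the \emph{chromatic symmetric function} $X_G$. This function is homogeneous of degree $|V(G)|$.

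If we set $x_i=0$ for all $i>M$, then $XB_G$ becomes the partition function of the $M$-state Potts model in the magnetic field $(x_1,\dots,x_M)$. The function $X_G$ becomes its antiferromagnetic zero-temperature limit. The least $M$ for which this specialization of $X_G$ is nonzero is the chromatic number of $G$.

\subsection{Split Graphs}

A graph is \emph{split} if its vertex set is the union of a clique and a stable set. Given a multigraph $\Gamma$, we form the split graph $sp(\Gamma)$ as in \cite{ls,acsz}. We make $V(\Gamma)$ into a clique, and for each edge $uv$ of $\Gamma$ we add a new vertex, its \emph{hat}, adjacent to $u$ and $v$ only. Parallel edges receive different hats, so $sp(\Gamma)$ is always simple.

Suppose that $\Gamma$ has $M\geq 4$ vertices. Then $sp(\Gamma)$ has chromatic number $M$, and its hats are exactly its vertices of degree two. In particular, $sp(\Gamma)$ determines $\Gamma$ up to isomorphism.

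\section{The Tutte Symmetric Function of a Split Graph}

Once the clique of $sp(\Gamma)$ is colored, the hats may be colored independently of one another. To record the result, let $\delta_{ij}$ be the Kronecker delta and define
\begin{equation}\label{eq:A}
A(i,j)=p_1+t(x_i+x_j)+t^2\delta_{ij}x_i.
\end{equation}
For $\kappa:V(\Gamma)\to\mathbb{N}$, let $b(\kappa)$ be the number of unordered pairs of distinct vertices with the same color, and let
$$
w(\kappa)=(1+t)^{b(\kappa)}\prod_{v\in V(\Gamma)}x_{\kappa(v)}.
$$

\begin{lemma}\label{lem:hats}
For every multigraph $\Gamma$,
$$
XB_{sp(\Gamma)}=\sum_{\kappa:V(\Gamma)\to\mathbb{N}}w(\kappa)\prod_{uv\in E(\Gamma)}A(\kappa(u),\kappa(v)).
$$
\end{lemma}

\begin{proof}
The vertices and edges of the clique contribute $w(\kappa)$. A hat whose neighbors have colors $i$ and $j$ contributes $\sum_c x_c(1+t\delta_{ci})(1+t\delta_{cj})=A(i,j)$.
\end{proof}

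For a multigraph $\Gamma$ with $M$ vertices, define
\begin{equation}\label{eq:Q}
Q_\Gamma(y_1,\dots,y_M)=\sum_{\beta}\ \prod_{uv\in E(\Gamma)}\left(y_{\beta(u)}+y_{\beta(v)}\right),
\end{equation}
where the sum is over all bijections $\beta:V(\Gamma)\to[M]$. This is the symmetrization of an unsigned version of the graph polynomial used by Alon and Tarsi \cite{alon}.

\begin{cor}\label{cor:Q}
Let $\Gamma$ have $M\geq 3$ vertices, and let $y_i=\frac12(x_1+\dots+x_M)-x_i$ for $i\in[M]$. Then this change of variables is invertible, and
$$
X_{sp(\Gamma)}(x_1,\dots,x_M,0,0,\dots)=x_1\cdots x_M\,Q_\Gamma(y_1,\dots,y_M).
$$
\end{cor}

\begin{proof}
At $t=-1$ we have $w(\kappa)=0$ unless $\kappa$ is injective. Since only $M$ colors are available, the sum in Lemma \ref{lem:hats} runs over bijections. For $i\neq j$ we have $A(i,j)=p_1-x_i-x_j=y_i+y_j$, which gives the formula. The change of variables has eigenvalues $-1$ and $M/2-1$, and so it is invertible.
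\end{proof}

\section{A Complete Invariant from the Chromatic Symmetric Function}

\subsection{The Construction}

Let $G=(V,E)$ be a graph with $n\geq 2$ vertices, and let $m$ be a positive integer. Take a set $W$ of $2n$ new elements, and let $L=E\sqcup W$. We define $\Gamma_m(G)$ to be the multigraph with vertex set $V\sqcup L$ and the following edges:
\begin{itemize}
\item for each $e=uv\in E$, there are $m$ parallel edges from $e$ to $u$, and $m$ parallel edges from $e$ to $v$;
\item there is one edge between every two distinct elements of $L$.
\end{itemize}
We then set
$$
S(G)=sp\left(\Gamma_m(G)\right),\qquad\text{where } m=\binom n2.
$$
Clearly $G\cong H$ implies $S(G)\cong S(H)$. If $G$ has $q$ edges, then $\Gamma_m(G)$ has $3n+q$ vertices, and $S(G)$ has
\begin{equation}\label{eq:size}
3n+q+2\binom n2 q+\binom{2n+q}{2}\ \leq\ \left(\tfrac58+o(1)\right)n^4
\end{equation}
vertices.

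The two kinds of edges play different roles. The clique on $L$ allows us to separate $V$ from $L$ in the sum \eqref{eq:Q}. The parallel edges allow us to recover the endpoints of each $e\in E$, by means of the next lemma.

\begin{lemma}\label{lem:indep}
Let $n\geq 2$ and $m\geq\binom n2$. There are distinct positive real numbers $a_1,\dots,a_n$ such that the constant $1$ and the polynomials
$$
f_{ij}(z)=(z+a_i)^m(z+a_j)^m,\qquad 1\leq i<j\leq n,
$$
are linearly independent over $\mathbb{R}$.
\end{lemma}

\begin{proof}
Write $g_i=(z+a_i)^m$, and let $B_k$ consist of $1$ and the products $g_ig_j$ with $i<j\leq k$. We choose the $a_k$ one at a time so that each $B_k$ is linearly independent. Let $a_1=1$, so that $B_1=\{1\}$.

Suppose that $2\leq k\leq n$ and that $B_{k-1}$ is independent. Its Wronskian is then a nonzero polynomial, so we may choose a new positive number $a_k$ such that the Wronskian does not vanish at $-a_k$. With this choice, no nonzero polynomial in the span of $B_{k-1}$ vanishes to order $|B_{k-1}|$ or more at $-a_k$.

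A linear relation on $B_k$ has the form
$$
h+g_k\sum_{i<k}c_ig_i=0,
$$
with $h$ in the span of $B_{k-1}$. Here $h$ vanishes to order at least $m$ at $-a_k$, and
$$
|B_{k-1}|=1+\binom{k-1}{2}\leq\binom k2\leq m.
$$
Thus $h=0$, and so $\sum_{i<k}c_ig_i=0$. Comparing coefficients gives $\sum_{i<k} c_ia_i^r=0$ for $0\leq r\leq m$. The $a_i$ are distinct and $k-1\leq m+1$, so every $c_i$ is zero by the Vandermonde determinant.
\end{proof}

\subsection{Recovering the Graph}

\begin{theorem}\label{thm:main}
Let $H$ be a graph with $n\geq 2$ vertices.
\begin{enumerate}
\item There is a linear functional $\ell_H:\Lambda\to\mathbb{R}$ such that
$$
\ell_H\left(X_{S(G)}\right)=|\Iso(G,H)|
$$
for every graph $G$ with $n$ vertices.
\item For every graph $G$ with at least two vertices, $X_{S(G)}=X_{S(H)}$ if and only if $G\cong H$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $V(H)=[n]$ and $E(H)=\{h_1,\dots,h_q\}$. Let $m=\binom n2$ and $M=3n+q$.

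For fixed $n$, the degree of $X_{S(G)}$ is strictly increasing in the number of edges of $G$, by \eqref{eq:size}. We take $\ell_H$ to be zero in all degrees other than that of $X_{S(H)}$. It then suffices to define $\ell_H$ on the span of the functions $X_{S(G)}$, where $G=(V,E)$ has $n$ vertices and $q$ edges, and to extend it linearly. By Corollary \ref{cor:Q}, there is a linear map on this span that sends each $X_{S(G)}$ to $Q_{\Gamma_m(G)}$. We will follow it by three further linear operations, none of which depends on $G$.

First, take $a_1,\dots,a_n$ from Lemma \ref{lem:indep}, let $z_1,\dots,z_q$ be indeterminates, and substitute
\begin{equation}\label{eq:sub}
(y_1,\dots,y_M)=(a_1,\dots,a_n,\ -a_1,-a_1,\dots,-a_n,-a_n,\ z_1,\dots,z_q).
\end{equation}
For $i\in[n]$, let $T_i\subseteq[M]$ consist of the position $i$ and the two positions that carry $-a_i$. Consider a bijection $\beta:V\sqcup L\to[M]$ whose term in \eqref{eq:Q} remains nonzero. Every two elements of $L$ are adjacent, so $\beta(L)$ cannot contain both $i$ and another element of $T_i$. Hence for each $i$, the set $\beta(V)$ contains either $i$ or both of the other elements of $T_i$. The $n$ sets $T_i$ are disjoint and $|\beta(V)|=n$, so the second case never occurs, and $\beta(V)=[n]$.

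Thus only those $\beta$ contribute that consist of a bijection $\sigma:V\to[n]$ and a bijection $\tau:L\to[M]\setminus[n]$. For all of these, the edges inside $L$ contribute the same factor
$$
D=\prod_{n<r<s\leq M}(y_r+y_s).
$$
Since the $a_i$ are positive, $D$ is a nonzero polynomial in $z_1,\dots,z_q$. Our second operation is to divide by $D$. The $2m$ edges joining $e=uv\in E$ to $u$ and $v$ contribute $f_{\sigma(e)}(y_{\tau(e)})$, where $\sigma(e)$ is the unordered pair $\{\sigma(u),\sigma(v)\}$. Therefore we are left with
\begin{equation}\label{eq:left}
\sum_{\sigma}\sum_{\tau}\ \prod_{e\in E}f_{\sigma(e)}\left(y_{\tau(e)}\right).
\end{equation}

By Lemma \ref{lem:indep}, for each $k\in[q]$ there is a linear functional $\lambda_k$ on $\mathbb{R}[z]$ that takes the value $1$ on $f_{h_k}$, and the value $0$ on the constant $1$ and on every other $f_{ij}$. Our third operation is the functional on $\mathbb{R}[z_1,\dots,z_q]$ defined by
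$$
\varphi_1(z_1)\cdots\varphi_q(z_q)\longmapsto\lambda_1(\varphi_1)\cdots\lambda_q(\varphi_q).
$$
If $\tau$ sends an element of $W$ to the position of some $z_k$, then the corresponding term of \eqref{eq:left} does not involve $z_k$, and it is sent to $0$. Otherwise $\tau$ matches $E$ with $z_1,\dots,z_q$, and it places $W$ on the remaining positions in one of $(2n)!$ ways. Such a term is sent to $1$ if, for every $k$, the edge $e$ matched with $z_k$ satisfies $\sigma(e)=h_k$. In all other cases it is sent to $0$. There is exactly one matching with this property when $\sigma$ is an isomorphism from $G$ to $H$, and there is none otherwise. Hence \eqref{eq:left} is sent to $(2n)!\,|\Iso(G,H)|$. Dividing by $(2n)!$ proves the first statement.

For the second statement, we show that $X_{S(G)}$ determines $|V(G)|$. Write $S(G)=sp(\Gamma)$. The function $X_{S(G)}$ determines the chromatic number of $S(G)$, which is $|V(\Gamma)|$, and hence it determines $Q_\Gamma$ by Corollary \ref{cor:Q}. If we set $j$ of the variables of $Q_\Gamma$ equal to $0$ and the rest equal to $1$, then every term is nonnegative, and the sum is positive exactly when $\Gamma$ has a stable set of size $j$. A stable set of $\Gamma$ contains at most one element of $L$, and $V(G)$ together with one element of $W$ is stable. The largest such $j$ is therefore $|V(G)|+1$.

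Consequently, if $X_{S(G)}=X_{S(H)}$, then $G$ has $n$ vertices. The first statement now gives $|\Iso(G,H)|=|\Iso(H,H)|>0$. The converse is immediate.
\end{proof}

Since $X$ is a specialization of $XB$, the Tutte symmetric function and the $U$-polynomial of $S(G)$ are also complete invariants of $G$. The first part of the theorem gives more than this.

\begin{cor}\label{cor:linear}
Let $n\geq 2$. As $G$ ranges over the isomorphism classes of $n$-vertex graphs, the functions $X_{S(G)}$ are linearly independent. For every real-valued isomorphism invariant $F$ of $n$-vertex graphs, there is a linear functional $\ell$ on $\Lambda$ such that $F(G)=\ell(X_{S(G)})$ for all $G$.
\end{cor}

\begin{proof}
The functionals $\ell_H/|\Iso(H,H)|$ are dual to the functions $X_{S(G)}$, which gives independence. Take $\ell=\sum_H F(H)\,\ell_H/|\Iso(H,H)|$, with one term for each isomorphism class.
\end{proof}

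It also follows that a single value of the Potts partition function is enough, in a magnetic field that depends only on $n$.

\begin{cor}\label{cor:value}
Let $n\geq 2$ and $M=3n+\binom n2$. There are positive integers $\xi_1,\dots,\xi_M$, each with $O(n^2)$ binary digits, such that the numbers $X_{S(G)}(\xi_1,\dots,\xi_M,0,0,\dots)$ are different for nonisomorphic $n$-vertex graphs $G$.
\end{cor}

\begin{proof}
The functions $X_{S(G)}$ remain distinct when restricted to $M$ variables. Indeed, they remain nonzero, so graphs with different numbers of edges are separated by degree. Graphs with the same number of edges are separated by the functionals $\ell_H$, which use at most $M$ variables.

Let $N$ be the largest order of $S(G)$. The product of the pairwise differences of these polynomials is nonzero, and has degree less than $N2^{n^2}$. It is therefore nonzero at some point of $[N2^{n^2}]^M$.
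\end{proof}

\subsection{The Size of the Construction}

By \eqref{eq:size} and the next result, the smallest construction satisfying Corollary \ref{cor:linear} has $\Theta(n^4)$ vertices. This remains true if we replace $X$ by $XB$ and allow arbitrary graphs and arbitrary encodings.

\begin{theorem}\label{thm:size}
Suppose that each isomorphism class $G$ of $n$-vertex graphs is assigned a graph $\Phi(G)$ with at most $N$ vertices, and that the functions $XB_{\Phi(G)}$ are linearly independent over $\mathbb{R}$. Then
$$
N\geq\left(\frac{3(\ln 2)^2}{8\pi^2}-o(1)\right)n^4.
$$
\end{theorem}

\begin{proof}
Each $XB_{\Phi(G)}$ has degree at most $N$ in the variables $x_i$, and degree at most $\binom N2$ in $t$. The number of integer partitions of $d\geq 1$ is less than $\exp(\pi\sqrt{2d/3})$ \cite[Theorem 14.5]{apostol}. There are at least $2^{\binom n2}/n!$ isomorphism classes, so comparing dimensions gives
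$$
\frac{2^{\binom n2}}{n!}\leq (N+1)\left(\binom N2+1\right)\exp\left(\pi\sqrt{2N/3}\right).
$$
The bound follows on taking logarithms.
\end{proof}

\section{Constructing Split Graphs with Equal $XB$}

We now show that the original preprocessing $G\mapsto sp(G)$ loses information. The method descends from the rotors of Tutte \cite{tutte} and Brylawski \cite{brylawski}, which were developed further in \cite{bpr,acsz}. In these constructions, part of a graph is reattached to a highly symmetric remainder. We take the symmetry group to be an alternating group, and use the fact that an alternating polynomial of small degree is zero. Vanishing antisymmetrizations also appear in the characterization of partition functions in \cite{dglrs}.

\subsection{An Alternation Lemma}

Let $R$ and $K$ be multigraphs on the same vertex set, which contains a set $[k]$ of \emph{terminals}, where $k\geq 2$. We extend each permutation $\pi$ of $[k]$ by fixing all other vertices, and write $\pi K$ for the image of $K$. We write $R\cup K$ for the union, with edge multiplicities added.

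\begin{lemma}\label{lem:alt}
Suppose that $K$ has fewer than $\binom k2$ edges. Suppose also that every even permutation of $[k]$ extends to an automorphism of $R$ that fixes each nonterminal endpoint of an edge of $K$. Let $\tau$ be a transposition of two terminals. Then
$$
X_{sp(R\cup K)}=X_{sp(R\cup\tau K)}.
$$
If both endpoints of every edge of $K$ are terminals, then also
$$
XB_{sp(R\cup K)}=XB_{sp(R\cup\tau K)}.
$$
\end{lemma}

\begin{proof}
If $\rho$ is even, then its extension to $R$ is an isomorphism from $R\cup\pi K$ to $R\cup\rho\pi K$. Thus $XB_{sp(R\cup\pi K)}$ depends only on the sign of $\pi$, and
$$
\frac{k!}{2}\left(XB_{sp(R\cup K)}-XB_{sp(R\cup\tau K)}\right)=\sum_{\pi}\sgn(\pi)\,XB_{sp(R\cup\pi K)}.
$$
By Lemma \ref{lem:hats}, the right-hand side equals
$$
\sum_\kappa w(\kappa)\,Z(\kappa)\prod_{uv\in E(R)}A(\kappa(u),\kappa(v)),
$$
where
$$
Z(\kappa)=\sum_\pi\sgn(\pi)\prod_{uv\in E(K)}A\big(\kappa(\pi(u)),\kappa(\pi(v))\big).
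$$
It suffices to show that $Z(\kappa)=0$ for all injective $\kappa$ in the first case, where $t=-1$, and for all $\kappa$ in the second case.

If two terminals have the same color, then composing $\pi$ with their transposition cancels the terms of $Z(\kappa)$ in pairs. So assume that the terminals have distinct colors. In either case, the endpoints of each edge of $\pi K$ now have different colors, and the term $\delta_{ij}$ in \eqref{eq:A} never appears.

Replace $x_{\kappa(1)},\dots,x_{\kappa(k)}$ by new indeterminates $\xi_1,\dots,\xi_k$ wherever they occur explicitly in \eqref{eq:A}, treating $p_1$, $t$ and the other variables as constants. Each factor has degree at most one in the $\xi_i$. Thus $Z(\kappa)$ is a specialization of an alternating polynomial in $\xi_1,\dots,\xi_k$ of degree less than $\binom k2$. Such a polynomial is divisible by $\prod_{i<j}(\xi_i-\xi_j)$, and hence is zero.
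\end{proof}

\subsection{A Counterexample for $sp(G)$}

Let $R$ be the graph whose $16$ vertices are the terminals $1,2,3,4$ and the twelve ordered pairs $(i,j)$ of distinct terminals. Its $30$ edges join
\begin{itemize}
\item $(i,j)$ to $i$;
\item $(i,j)$ to $(j,i)$;
\item $(i,j)$ to $(j,k)$, whenever $(i,j,k,l)$ is an even permutation of $(1,2,3,4)$.
\end{itemize}
Form $G$ from $R$ by adding the path $1,2,3,4$, and form $H$ from $R$ by adding the path $2,1,3,4$.

\begin{theorem}\label{thm:sp}
The graphs $G$ and $H$ are not isomorphic, but $XB_{sp(G)}=XB_{sp(H)}$. Thus there are two nonisomorphic split graphs on $49$ vertices, with all stable vertices of degree two, that have the same $U$-polynomial.
\end{theorem}

\begin{proof}
Every even permutation of the terminals acts on $R$ by an automorphism, and the path has $3<\binom42$ edges. The equality follows from Lemma \ref{lem:alt}.

If $(i,j,k,l)$ is even, then the neighbors of $(i,j)$ are $i$, $(j,i)$, $(j,k)$ and $(k,i)$. The neighbors of $(j,i)$ are $j$, $(i,j)$, $(i,l)$ and $(l,j)$. Hence $(i,j)$, $(j,k)$, $(k,i)$ form a triangle, while the edge from $(i,j)$ to $(j,i)$ lies in no triangle. No terminal lies in a triangle of $G$ or of $H$.

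Suppose that $\theta$ is an isomorphism from $G$ to $H$. By the last paragraph, $\theta$ restricts to a permutation $\sigma$ of the terminals, and it preserves the matching between the vertices $(i,j)$ and $(j,i)$. The only terminal adjacent to $(i,j)$ is $i$, so $\theta(i,j)=(\sigma(i),\sigma(j))$. Since $(1,2)$ is adjacent to $(2,3)$, it follows that $\sigma$ is even.

On the other hand, $\sigma$ carries the first path to the second. Hence $(\sigma(1),\dots,\sigma(4))$ is $(2,1,3,4)$ or $(4,3,1,2)$, and both of these are odd. This is a contradiction, so $G\not\cong H$, and therefore $sp(G)\not\cong sp(H)$. Each of these split graphs has $16+33=49$ vertices.
\end{proof}

\subsection{Bounded Multiplicity Does Not Suffice}

Write $mG$ for the multigraph obtained from $G$ by replacing each edge by $m$ parallel edges. The next theorem shows that using $m$ hats for each edge does not repair the construction when $m$ is fixed. It also shows that Theorem \ref{thm:main} needs a multiplicity greater than $(\log_2n-5)/4$.

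\begin{theorem}\label{thm:mult}
Let $m\geq 1$ and $n\geq 2^{4m+5}$. There are nonisomorphic $n$-vertex graphs $G$ and $H$ such that
$$
XB_{sp(mG)}=XB_{sp(mH)}\qquad\text{and}\qquad X_{sp(\Gamma_m(G))}=X_{sp(\Gamma_m(H))}.
$$
\end{theorem}

\begin{proof}
Let $k=4m+4$. An \emph{orientation} of a set $I\subseteq[k]$ with $|I|\geq 2$ is an ordering of $I$, taken up to even permutations. If $\omega$ is an orientation of $I$, where $|I|\geq 3$, and $i\in I$, then some ordering in $\omega$ begins with $i$. Deleting $i$ from it gives a well-defined orientation $\partial_i\omega$ of $I\setminus\{i\}$.

We define a graph $R_k$ with the following vertices:
\begin{itemize}
\item the terminals $1,\dots,k$, each with one pendant leaf;
\item both orientations of every $I\subseteq[k]$ with $2\leq|I|<k$;
\item the single orientation $\omega_0=(1,2,\dots,k)$ of $[k]$.
\end{itemize}
We join $(i,j)$ to $i$ and to $(j,i)$, and we join each orientation $\omega$ of a set with at least three elements to all of the $\partial_i\omega$. The graph $R_k$ has fewer than $2^{k+1}$ vertices, so we may add isolated vertices until it has exactly $n$. Every even permutation of $[k]$ acts on $R_k$ by an automorphism.

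Form $G$ by adding the path $1,2,3,\dots,k$ to $R_k$, and form $H$ by adding the path $2,1,3,\dots,k$. Suppose that $\theta$ is an isomorphism from $G$ to $H$. The terminals are the neighbors of the leaves, so $\theta$ restricts to a permutation $\sigma$ of $[k]$. An orientation of $I$ is at distance $|I|-1$ from the set of terminals, so $\theta$ preserves $|I|$.

The vertex $(i,j)$ is adjacent to just one terminal, and to just one other orientation of a two-element set. This gives $\theta(i,j)=(\sigma(i),\sigma(j))$. An orientation $\omega$ of a larger set is determined by its neighbors $\partial_i\omega$. By induction on $|I|$, we obtain $\theta(\omega)=\sigma\omega$ for every orientation $\omega$ in $R_k$. In particular $\sigma\omega_0=\omega_0$, so $\sigma$ is even.

However, $\sigma$ carries the first path to the second, and reversing a path on $k$ vertices is an even permutation because $4$ divides $k$. Thus $\sigma$ is odd. This contradiction shows that $G\not\cong H$.

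For the first equality, apply Lemma \ref{lem:alt} with $R=mR_k$, and with $K$ consisting of $m$ copies of each edge of the path. Here $K$ has $m(k-1)<\binom k2$ edges, and all of them join two terminals.

For the second equality, let $e_1,\dots,e_{k-1}$ be the edges of the path, regarded as vertices of $\Gamma_m(G)$. Let $K$ consist of the $2m(k-1)<\binom k2$ edges of $\Gamma_m(G)$ that join these vertices to terminals, and let $R$ consist of all the other edges. An even permutation of $[k]$ acts on $V(R_k)$ and $E(R_k)$. Fixing $W$ and $e_1,\dots,e_{k-1}$ extends this action to an automorphism of $R$. If $\tau$ exchanges $1$ and $2$, then $R\cup\tau K\cong\Gamma_m(H)$, and Lemma \ref{lem:alt} applies.
\end{proof}

\section{Further Research}

Let $m(n)$ be the least multiplicity for which $X_{sp(\Gamma_m(G))}$ distinguishes all graphs $G$ with $n$ vertices. Theorems \ref{thm:main} and \ref{thm:mult} give
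$$
\frac{\log_2 n-5}{4}<m(n)\leq\binom n2,
$$
and we do not know the true order of growth. Theorem \ref{thm:size} does not settle this, because it concerns linear independence, and functions can be distinct without being independent. We also do not know whether $XB_{sp(mG)}$ determines $G$ when $m$ is a suitable polynomial in $n$.

The magnetic field in Corollary \ref{cor:value} is found by counting, and it would be interesting to have an explicit one. The smallest counterexample for $sp(G)$ is also unknown. By the computation in \cite{knsv} and Theorem \ref{thm:sp}, it has between $22$ and $49$ vertices.

Finally, neither half of this paper applies to trees. Section 4 relies on a large clique to force distinct colors. Section 5 relies on a graph whose automorphisms induce the even permutations of a set of terminals but not the odd ones, and no tree has this property when there are at least three terminals. Stanley's question therefore remains open.

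\end{document}
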